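\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[An elementary proof of convergence rates of DeepONets]{An elementary proof of convergence rates of DeepONets for Burgers and advection-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the convergence rate of DeepONets for the periodic Burgers equation obtained in [Deng et al.\ 2021]. Beyond the Cole-Hopf formula, it needs only linear interpolation in one variable and one difference quotient. For $m$ input values, the branch networks have four hidden layers and $\cO(m^2)$ parameters, in place of $\cO(m^2\ln m)$. We also reprove the two companion results on steady advection-diffusion equations, the two-dimensional one under explicitly stated hypotheses.
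\end{abstract}
\maketitle

\section{Introduction}

Operator learning replaces the repeated solution of a differential equation by the evaluation of one trained network. In the architecture of \cite{ChenChen95}, whose deep version is the DeepONet of \cite{Lu21}, branch networks read $m$ values of the input function and return the coefficients of an expansion in trunk networks. Universal approximation theorems do not say how large these networks must be. Generic estimates for functions of $m$ variables give sizes exponential in $m$, so useful rates have to come from the equation.

Deng, Shin, Lu, Zhang and Karniadakis \cite{Deng21} obtained such rates for advection-diffusion equations. Their principal example is the periodic Burgers equation, for which branch networks of size $\cO(m^2\ln m)$ reach the accuracy $\cO(m^{-1})$. Their proof discretizes the numerator and the denominator of the Cole-Hopf formula by two different interpolations. It then linearizes $m$ exponentials and follows the resulting error through their products. This gives a rational function of degree $m$ in $m$ variables, which is converted into a ReLU network by a theorem of Telgarsky \cite{Tel17}.

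In this work, we avoid the rational function. The solution is the derivative of a potential, and the potential is the logarithm of an average of exponentials. Interpolating $\exp$ and $\ln$ with mesh size $h$ gives the potential up to $\cO(h^2)$. A difference quotient with step $h$ then gives the solution up to $\cO(h)$. Piecewise linear interpolants are sums of ReLUs, so this formula is already a network. It never multiplies or divides two quantities that depend on the input, and no theorem on approximation by networks is required.

Several ingredients come from earlier work. The use of the Cole-Hopf formula \cite{Cole51,Hopf50} and the choice of hat functions as trunk networks are taken from \cite{Deng21}; see \cite{He20} for finite element functions as ReLU networks. Chen, Wang and Yang \cite{CWY23} view the Burgers solution operator as a composition of linear maps and nonlinear maps of few variables, and derive generalization bounds. Log-sum-exp networks for viscous Hamilton-Jacobi equations appear in \cite{DLM20,MLM26}, where the input is the spatial point and the initial data are stored in the weights. Our contribution is to differentiate the approximate potential numerically, which reduces the theorem of \cite{Deng21} to one-dimensional interpolation. For the two-dimensional problem we emulate a linear solver, as is done in various forms in \cite{Deng21,DMU26,KPRS22,MS24}.

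Section \ref{sec:main} contains the two interpolation facts that we need and the main results. The branch networks are constructed in Section \ref{sec:branch}, and the estimates are proved in Section \ref{sec:proofs}. The complete argument for the Burgers equation consists of Sections \ref{ssec:frame}, \ref{ssec:cburgers} and \ref{ssec:pburgers}. The appendix is used only in two dimensions.

\section{Main results}\label{sec:main}

Let $\sigma(s)=\max(s,0)$. A ReLU network alternates affine maps with coordinatewise applications of $\sigma$. We measure it in three ways:\\
a) its size is the number of nonzero weights and biases;\\
b) its width is the largest number of neurons in a hidden layer;\\
c) its depth is the number of hidden layers.\\
A DeepONet with branch networks $g_k$ and trunk networks $\tau_k$ is the map
\begin{equation}\label{eq:deeponet}
\cG_{\bN}(\mathbf u_m)(y)=\sum_{k=1}^p g_k(\mathbf u_m)\,\tau_k(y).
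\end{equation}
We take $m,p\ge2$; for $m=1$ or $p=1$ the zero network already satisfies the estimates below. The constant $C$ may change from line to line, but never depends on $m$, $p$ or the input.

\subsection{Framework of analysis}\label{ssec:frame}
Recall that the piecewise linear interpolant $\mathcal I\varphi$ of $\varphi\in W^{2,\infty}$ on a one-dimensional mesh of size $h$ satisfies
\begin{equation}\label{eq:interp}
\norm{\varphi-\mathcal I\varphi}_{L^\infty}\le \tfrac18h^2\norm{\varphi''}_{L^\infty}.
\end{equation}
We use linear interpolation both inside the branch networks and as the trunk.

\begin{lem}[Scalar functions]\label{lem:scalar}
Let $\varphi\in C^2[\alpha,\beta]$. Let $\varphi_m$ be its piecewise linear interpolant at $s_l=\alpha+l(\beta-\alpha)/m$, $0\le l\le m$, continued by constants outside $[\alpha,\beta]$. Then $\varphi_m(s)=\varphi(\alpha)+\sum_{l=0}^m c_l\,\sigma(s-s_l)$ for some numbers $c_l$, and
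\[
\abs{\varphi_m(\tilde s)-\varphi(s)}\le C_\varphi\big(\abs{\tilde s-s}+m^{-2}\big),\qquad s\in[\alpha,\beta],\quad \tilde s\in\Real .
\]
\end{lem}
\begin{proof}
Take for $c_l$ the jump of the slope of $\varphi_m$ at $s_l$. All slopes are bounded by $\norm{\varphi'}_{L^\infty}$, which controls $\varphi_m(\tilde s)-\varphi_m(s)$, and \eqref{eq:interp} controls $\varphi_m(s)-\varphi(s)$.
\end{proof}

\begin{lem}[Trunk networks]\label{lem:trunk}
Let $\delta=(\beta-\alpha)/(p-1)$ and $y_k=\alpha+(k-1)\delta$, $1\le k\le p$. The functions
\[
\tau_k(y)=\delta^{-1}\big(\sigma(y-y_k+\delta)-2\sigma(y-y_k)+\sigma(y-y_k-\delta)\big)
\]
are networks of width $3$ and depth $1$. For $u\in W^{1,\infty}(\alpha,\beta)$ and any numbers $g_k$,
\[
\Big\Vert u-\sum_{k=1}^p g_k\tau_k\Big\Vert_{L^\infty(\alpha,\beta)}\le \delta\norm{u'}_{L^\infty}+\max_k\abs{u(y_k)-g_k}.
\]
\end{lem}
\begin{proof}
On $[\alpha,\beta]$ the $\tau_k$ are nonnegative and sum to one, and $\tau_k(y)=0$ for $\abs{y-y_k}\ge\delta$.
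\end{proof}

In one dimension it therefore suffices to bound $u'$ and to approximate each point value of $u$.

\subsection{1D Burgers equation}
Let $\kappa,M_0,M_1>0$. We consider the $2\pi$-periodic solution of
\begin{equation}\label{eq:burgers}
u_t+uu_x=\kappa u_{xx}\quad\text{in }\Real\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
Let $\mathcal S$ be the set of $2\pi$-periodic Lipschitz functions $u_0$ with
\[
\norm{u_0}_{L^\infty}\le M_0,\qquad \norm{u_0'}_{L^\infty}\le M_1,\qquad \int_{-\pi}^{\pi}u_0=0 .
\]
Fix a partition $-\pi=x_0<\dots<x_m=\pi$. If $u_0\in\mathcal S$ is piecewise linear on it, then $u_0$ depends linearly on the vector $\mathbf u_{0,m}=(u_0(x_0),\dots,u_0(x_{m-1}))^\top$. As in \cite{Deng21}, we fix a time $t>0$ and set $\cG(u_0)=u(\cdot,t)$. Our main theorem is the following.

\begin{thm}[\textbf{Periodic Burgers equation}]\label{thm:burgers}
There are ReLU branch networks $g_1,\dots,g_p$, each of depth $4$ and size at most $5m^2+11m+8$, and ReLU trunk networks $\tau_1,\dots,\tau_p$ of width $3$ and depth $1$, such that
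\[
\norm{\cG(u_0)-\cG_{\bN}(\mathbf u_{0,m})}_{L^\infty(-\pi,\pi)}\le C\big(p^{-1}+m^{-1}\big)
\]
for every $u_0\in\mathcal S$ that is piecewise linear on the partition. The constant $C$ depends only on $\kappa$, $M_0$ and $M_1$. In particular, it is independent of $t$ and of the partition.
\end{thm}

\begin{rem}
This contains \cite[Theorem 2.5]{Deng21}, where the branch size is $\abs{\Theta}=\cO(m^2\ln m)$ and the bound has the additional term $\abs{\Theta}^{-1/2+\epsilon}$. Here $\abs\Theta\le24m^2$, so $m^{-1}\le5\abs\Theta^{-1/2}$, and the rate in terms of the size holds with $\epsilon=0$.
\end{rem}

\subsection{1D advection-diffusion equations}
Fix $L,M_0>0$ and $f\in L^\infty(0,L)$, and let $\cG^f(a)$ be the solution of
\begin{equation}\label{eq:adv}
-u''+au'=f\quad\text{in }(0,L),\qquad u(0)=u(L)=0 .
\end{equation}
The coefficient $a$ is piecewise constant on a fixed partition of $(0,L)$ into $m$ intervals, and $\mathbf a_m$ is the vector of its values.

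\begin{thm}[\textbf{1D advection-diffusion equation}]\label{thm:adv}
There are ReLU branch networks of depth $\cO(1)$ and size $\cO(m^2)$, and ReLU trunk networks of width $3$ and depth $1$, such that
\[
\norm{\cG^f(a)-\cG_{\bN}(\mathbf a_m)}_{L^\infty(0,L)}\le C\big(p^{-1}+m^{-1}\big)
\]
whenever $\norm{a}_{L^\infty}\le M_0$. The constant $C$ depends only on $L$, $M_0$ and $\norm f_{L^\infty}$.
\end{thm}

This contains \cite[Theorem 2.7]{Deng21}, where the branch size is $m^4\ln m$.

\subsection{2D advection-reaction-diffusion equations}
Let $\Omega$ be a rectangle, let $f$ be bounded, and consider
\begin{equation}\label{eq:2d}
-\Delta u+a_1u_x+a_2u_y+a_3u=f\quad\text{in }\Omega
\end{equation}
with a homogeneous Dirichlet, Neumann or Robin condition. Let $\cA$ be a set of triples $a=(a_1,a_2,a_3)$ with $\abs{a_i}\le M_0$ for which there is a unique solution $u=\cG^f(a)$.

Take a uniform grid with spacings of order $h=m^{-1/2}$. Let $y_1,\dots,y_m$ be its nodes, omitting those with a Dirichlet condition, and let $\mathbf a_i^m=(a_i(y_k))_{k=1}^m$. After multiplication by $h^2$, the central difference scheme reads
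\begin{equation}\label{eq:fd}
AU=F,\qquad A=S+\sum_{i=1}^3\operatorname{diag}(\mathbf a_i^m)B_i .
\end{equation}
Here $S$, $B_i$ and $F$ do not depend on $a$, and $\norm S_2,\norm{B_i}_2,\norm F_\infty\le C$. We assume stability, convergence of order $r$, and regularity, uniformly in $m$ and $a\in\cA$:
\begin{equation}\label{eq:hyp}
\norm{A^{-1}}_2\le Cm,\qquad \max_k\abs{u(y_k)-U_k}\le Cm^{-r/2},\qquad \norm u_{W^{2,q}}\le C_q\quad(q<\infty).
\end{equation}

\begin{thm}[\textbf{2D advection-reaction-diffusion equation}]\label{thm:2d}
Assume \eqref{eq:hyp} and take $p=m$. There are a ReLU branch network $(g_1,\dots,g_m)$ of width $\cO(m^2)$ and depth $\cO(m\ln m)$, and ReLU trunk networks of width $6$ and depth $2$, such that for all $a\in\cA$ and $\epsilon>0$,
\[
\norm{\cG^f(a)-\cG_{\bN}(\mathbf a_1^m,\mathbf a_2^m,\mathbf a_3^m)}_{L^\infty(\Omega)}\le C_\epsilon\big(m^{-1+\epsilon}+m^{-r/2}\big).
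\]
\end{thm}

\begin{rem}
The corresponding statement \cite[Theorem 2.8]{Deng21} has width $\cO(m^2\ln m)$ and does not list \eqref{eq:hyp}. Some hypothesis is necessary. Take $a_1=a_2=0$, let $f$ be an eigenfunction of $-\Delta$, and let the constant $-a_3$ tend to its eigenvalue. Then $u$ blows up, while any fixed network stays bounded. All three conditions are used in \cite{Deng21}. The second is assumed in Section 4.6 there, the third enters in Section 5.8, and the first follows from the uniform bound on the entries of the inverse matrices used in Section 5.7.
\end{rem}

\section{Branch networks for Burgers and advection-diffusion equations}\label{sec:branch}

\subsection{1D Burgers equation}\label{ssec:cburgers}
Let $K_t(x)=(4\pi\kappa t)^{-1/2}e^{-x^2/(4\kappa t)}$ be the heat kernel. The Cole-Hopf formula \cite{Cole51,Hopf50} states that the solution of \eqref{eq:burgers} is
\begin{equation}\label{eq:ch}
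u(\cdot,t)=-2\kappa\,\Phi',\qquad \Phi=\ln\big(K_t*e^P\big),\qquad P(y)=-\frac1{2\kappa}\int_{-\pi}^yu_0 .
\end{equation}
Since $u_0$ has zero mean, $P$ is $2\pi$-periodic, and $\abs P\le B:=\pi M_0/\kappa$.

Let $h=2\pi/m$ and $z_j=-\pi+jh$, $0\le j<m$. Let $\lambda_j$ be the $2\pi$-periodic hat functions of this uniform grid, and put $w_j=K_t*\lambda_j$. The $w_j$ are nonnegative, sum to one, and do not depend on $u_0$. Let $\exp_m$ and $\ln_m$ be the interpolants of Lemma \ref{lem:scalar} on $[-B,B]$ and $[e^{-B},e^B]$, respectively. The branch network for the point $x$ is
\begin{equation}\label{eq:branch}
g^x(\mathbf u_{0,m})=-2\kappa\,\frac{\ln_mV(x+h)-\ln_mV(x)}{h},\qquad V(x)=\sum_{j=0}^{m-1}w_j(x)\exp_m\big(P(z_j)\big).
\end{equation}

\subsection{1D advection-diffusion equations}\label{ssec:cadv}
For \eqref{eq:adv}, set
\[
P(y)=\int_0^ya,\qquad Q(y)=\int_0^ye^{-P}f,\qquad E(x)=\int_0^xe^P,\qquad H(x)=\int_0^xe^PQ .
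\]
The equation is $(e^{-P}u')'=-e^{-P}f$, and two integrations give
\begin{equation}\label{eq:advsol}
u(x)=H(L)\,\frac{E(x)}{E(L)}-H(x).
\end{equation}
For $1\le j\le m$, let $I_j=((j-1)L/m,\,jL/m)$, $P_j=P(jL/m)$ and $w_j(x)=\abs{I_j\cap(0,x)}$. Define
\begin{equation}\label{eq:advdisc}
Q_i=\sum_{j\le i}e^{-P_j}\int_{I_j}f,\qquad \tilde E(x)=\sum_{i=1}^mw_i(x)e^{P_i},\qquad \tilde H(x)=\sum_{i=1}^mw_i(x)e^{P_i}Q_i .
\end{equation}
Let $\tilde u$ be given by \eqref{eq:advsol} with $\tilde E,\tilde H$ in place of $E,H$. The branch network for the point $x$ evaluates $\tilde u(x)$, with each scalar nonlinearity replaced by its interpolant.

\subsection{2D advection-reaction-diffusion equations}\label{ssec:c2d}
Divide \eqref{eq:fd} by a constant so that $\norm A_2\le1$ for all $a\in\cA$. By \eqref{eq:hyp}, there is a constant $c\in(0,1]$ such that all singular values of $A$ are at least $\mu:=c/m$. Put $\rho=1-\mu$. The branch network performs $K=\lceil4\mu^{-1}\ln m\rceil$ steps of the heavy-ball iteration \cite{Pol64} for the normal equations,
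\begin{equation}\label{eq:hb}
X_{k+1}=(1+\rho^2)X_k-\rho^2X_{k-1}-A^\top(AX_k-F),\qquad X_{-1}=X_0=0 .
\end{equation}
This replaces the Sherman-Morrison recursion of \cite{Deng21}. It involves no division and no intermediate inverse matrices.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:burgers}}\label{ssec:pburgers}
\begin{proof}
\emph{Regularity.} We have $\abs P\le B$, $\abs{P'}\le M_0/(2\kappa)$ and $\abs{P''}\le M_1/(2\kappa)$, so $\norm{e^P}_{W^{2,\infty}(\Real)}\le C$. Convolution with the probability density $K_t$ commutes with differentiation and preserves upper and lower bounds. Hence $v=K_t*e^P$ satisfies $e^{-B}\le v\le e^B$ and $\abs{v'}+\abs{v''}\le C$, uniformly in $t$. Therefore
\begin{equation}\label{eq:reg}
\abs{\Phi''}=\abs{v''/v-(v'/v)^2}\le C .
\end{equation}

\emph{Error.} By \eqref{eq:interp} for $e^P$ and Lemma \ref{lem:scalar} for $\exp$,
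\[
\Big\vert e^P-\sum_j\exp_m\big(P(z_j)\big)\lambda_j\Big\vert\le Ch^2\quad\text{on }\Real .
\]
Convolving with $K_t$ gives $\abs{v-V}\le Ch^2$. Lemma \ref{lem:scalar} for $\ln$ then gives $\abs{\Phi-\ln_mV}\le Ch^2$. By \eqref{eq:ch}, \eqref{eq:branch} and Taylor's formula,
\[
\abs{u(x,t)-g^x(\mathbf u_{0,m})}\le2\kappa\Big(\frac h2\norm{\Phi''}_{L^\infty}+\frac2h\norm{\Phi-\ln_mV}_{L^\infty}\Big)\le Ch .
\]
By \eqref{eq:reg} we also have $\abs{u_x}\le C$. Lemma \ref{lem:trunk} on $[-\pi,\pi]$, with $g_k=g^{y_k}$, now yields the stated estimate.

\emph{Size.} Each $P(z_j)$ is a linear function of $\mathbf u_{0,m}$. Let $s_l$ and $s_l'$, $0\le l\le m$, be the nodes of $\exp_m$ and $\ln_m$. By Lemma \ref{lem:scalar}, formula \eqref{eq:branch} is computed by the following layers.
\[
\begin{array}{c|l|c}
\text{layer}&\text{values}&\text{parameters, at most}\\ \hline
1&P(z_j)+B&m(m+1)\\
2&\sigma(P(z_j)-s_l)&2m(m+1)\\
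3&V(x),\ V(x+h)&2m(m+1)+2\\
4&\sigma(V(x)-s_l'),\ \sigma(V(x+h)-s_l')&4(m+1)\\
\text{output}&g^x&2(m+1)
\end{array}
\]
The values in layers 1 and 3 are nonnegative, so $\sigma$ leaves them unchanged. The last column adds up to $5m^2+11m+8$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:adv}}
\begin{proof}
For $y\in I_i$ we have $\abs{P(y)-P_i}\le C/m$ and hence $\abs{Q(y)-Q_i}\le C/m$. Thus $\abs{E-\tilde E}+\abs{H-\tilde H}\le C/m$. All these quantities are bounded, and both $E(L)$ and $\tilde E(L)$ lie in $[Le^{-LM_0},Le^{LM_0}]$. So \eqref{eq:advsol} gives $\abs{u-\tilde u}\le C/m$ and $\abs{u'}\le C$.

Starting from $\mathbf a_m$, we compute in turn the $P_j$, the $e^{\pm P_j}$, the $Q_i$, the products $e^{P_i}Q_i$, the values of $\tilde E$ and $\tilde H$ at $x$ and $L$, the reciprocal $1/\tilde E(L)$, and finally $\tilde u(x)$. Write every product as $ss'=\frac14(s+s')^2-\frac14(s-s')^2$. The computation then has a fixed number of stages, each acting on $\cO(m)$ numbers. Each stage is of one of two kinds:
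\begin{enumerate}
\item a linear map whose absolute row sums are at most $C$;
\item a coordinatewise application of the identity, the exponential, the square or the reciprocal, with arguments in a fixed compact interval on which the function is smooth.
\end{enumerate}
Replace the nonlinear functions by their interpolants. By Lemma \ref{lem:scalar} and induction over the stages, the output changes by at most $Cm^{-2}$.

Store the result of each stage in a layer of its own, using $s=\sigma(s)-\sigma(-s)$. A stage of the first kind takes $\cO(m^2)$ parameters. A stage of the second kind takes $\cO(m)$ parameters for each of its $\cO(m)$ coordinates. We obtain a network of bounded depth and size $\cO(m^2)$ whose output is within $C/m$ of $u(x)$. Lemma \ref{lem:trunk} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2d}}
\begin{proof}
\emph{The perturbed iteration.} Suppose that an error $\eta_k$ with $\norm{\eta_k}_2\le m^{-3}$ is added to the right side of \eqref{eq:hb}. Then $e_k=X_k-U$ satisfies
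\[
e_{k+1}=2\rho Te_k-\rho^2e_{k-1}+\eta_k,\qquad T=\frac{(1+\rho^2)I-A^\top A}{2\rho}.
\]
The matrix $T$ is symmetric. Its spectrum lies in $[0,1]$, because that of $A^\top A$ lies in $[(1-\rho)^2,1]$. Let $\mathsf U_k$ be the Chebyshev polynomials of the second kind, so that $\mathsf U_{-1}=0$, $\mathsf U_0=1$, $\mathsf U_{k+1}(s)=2s\mathsf U_k(s)-\mathsf U_{k-1}(s)$, and $\abs{\mathsf U_k}\le k+1$ on $[-1,1]$. With $R_k=\rho^k\mathsf U_k(T)$, induction gives
\[
e_k=-(R_k-\rho^2R_{k-1})U+\sum_{j=0}^{k-1}R_{k-1-j}\eta_j .
\]
Now $\norm{R_k}_2\le(k+1)\rho^k$, $\sum_{k\ge0}(k+1)\rho^k=\mu^{-2}$, and $\norm U_2\le Cm^{3/2}$. Hence
\[
\norm{e_k}_2\le C(2k+1)\rho^km^{3/2}+Cm^{-1}.
\]
Since $(k+1)\rho^k\le\mu^{-1}$ and $\rho^K\le m^{-4}$, we conclude that
\begin{equation}\label{eq:iter}
\norm{X_k}_2\le Cm^{5/2}\quad\text{for all }k,\qquad \norm{X_K-U}_2\le Cm^{-1}.
\end{equation}
The bound on $X_k$ uses only $\eta_0,\dots,\eta_{k-1}$.

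\emph{The branch network.} With $\odot$ denoting the entrywise product, a step of \eqref{eq:hb} requires
\[
Y=SX_k+\sum_i\mathbf a_i^m\odot B_iX_k-F,\qquad A^\top Y=S^\top Y+\sum_iB_i^\top(\mathbf a_i^m\odot Y).
\]
Apart from fixed affine maps, these are two rounds of $3m$ scalar products. Suppose that $X_k$ obeys \eqref{eq:iter} and that every product is computed with error at most $\gamma\le1$. Then all factors are bounded by $R=Cm^{5/2}$, and $\norm{\eta_k}_2\le C\sqrt m\,\gamma$. Lemma \ref{lem:prod} with $n=m$ provides $\gamma=R^2m^{-2\ell}$ at depth $\ell$. Fix $\ell$ so large that $\gamma\le1$ and $C\sqrt m\,\gamma\le m^{-3}$ for all $m\ge2$. By induction on $k$, \eqref{eq:iter} holds for the computed iterates.

The vectors $\mathbf a_i^m$, $X_k$, $X_{k-1}$ and $Y$ are carried along by $s=\sigma(s)-\sigma(-s)$. Each step therefore has width $\cO(m^2)$ and bounded depth. The network $(g_1,\dots,g_m)=X_K$ has depth $\cO(m\ln m)$, and $\abs{u(y_k)-g_k}\le C(m^{-r/2}+m^{-1})$ by \eqref{eq:hyp} and \eqref{eq:iter}.

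\emph{The trunk networks.} Cut the grid cells along parallel diagonals and let $\tau_k$ be the piecewise linear nodal function at $y_k$. In grid coordinates $(\xi,\xi')$ centered at $y_k$, it equals
\[
\sigma\big(1-\tfrac12(\abs\xi+\abs{\xi'}+\abs{\xi-\xi'})\big),
\]
which is a network of width $6$ and depth $2$. For $q>2$, the embedding $W^{2,q}\subset C^{1,1-2/q}$ bounds the interpolation error of $u$ by $C_qh^{2-2/q}=C_qm^{-1+1/q}$. Since $\tau_k\ge0$ and $\sum_k\tau_k\le1$, the theorem follows on taking $q>\max(2,1/\epsilon)$.
\end{proof}

\appendix
\section{Approximation of products by ReLU networks}

The following is the construction of Yarotsky \cite{Yar17}, in the wide form of \cite{LSYZ21}. We include the proof.

\begin{lem}\label{lem:prod}
For integers $n\ge2$, $\ell\ge1$ and for $R>0$, there is a ReLU network of width $2n+4$ and depth $\ell$ that approximates $(s,s')\mapsto ss'$ on $[-R,R]^2$ with error at most $R^2n^{-2\ell}$.
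\end{lem}
\begin{proof}
Let $\varphi(s)=s(1-s)$ on $[0,1]$, and let $\varphi_n$ be its interpolant at the points $i/n$. Let $\zeta$ be piecewise linear on the same mesh, with $\zeta(i/n)=i\bmod2$. On $[i/n,(i+1)/n]$,
\[
\varphi(s)-\varphi_n(s)=\Big(s-\frac in\Big)\Big(\frac{i+1}n-s\Big)=n^{-2}\varphi(\zeta(s)).
\]
Writing $\zeta^j$ for the $j$-fold composition and iterating, we get
\[
0\le\varphi-\sum_{j=0}^{\ell-1}n^{-2j}\varphi_n\circ\zeta^j\le\tfrac14n^{-2\ell}.
\]
The sum is a network of width $n+2$ and depth $\ell$: layer $j$ holds the $n+1$ values $\sigma(\zeta^{j-1}(s)-i/n)$ and the nonnegative partial sum computed so far. Use two copies of it in the identity
\[
ss'=4R^2\Big[\varphi\Big(\frac12+\frac{s-s'}{4R}\Big)-\varphi\Big(\frac12+\frac{s+s'}{4R}\Big)\Big].\qedhere
\]
\end{proof}

\end{document}
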